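\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\xx{\mathbf{x}}
\def\CC{\mathcal{C}}

\title{Semiring complexity of Schur polynomials\\ via transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin, Grigoriev, Nogneng, and Schost bounded the number of additions and
multiplications needed to compute a Schur polynomial $s_\lambda(x_1,\dots,x_k)$.
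Their bound is $O(\log(\lambda_1))$ for fixed~$k$.
We give a short proof of their theorem, using only the definition of a tableau
and repeated squaring of matrices.
The proof also lowers the dependence on~$k$ from $k^{k^2(1/4+o(1))}$ to~$k\,8^k$.
\end{abstract}

\section{Introduction and main results}

A \emph{$\{+,\times\}$-circuit} starts from variables $x_1,\dots,x_k$ and positive
integer constants. Each of its gates adds or multiplies two quantities that are
already available. The \emph{semiring complexity} of a polynomial with nonnegative
integer coefficients is the least number of gates with which such a circuit can
produce it; see \cite[Section~2]{FGK}.

The Schur polynomial $s_\lambda(x_1,\dots,x_k)$ is a sum of monomials, one for each
semistandard tableau of shape~$\lambda$ (see Definition~\ref{def:schur}).
Its determinantal formulas involve subtraction, so they are unavailable in this model.
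Nevertheless, Fomin, Grigoriev, Nogneng, and Schost showed that for fixed~$k$,
logarithmically many gates suffice.

Throughout, $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell)$ is a nonzero partition,
and $\lambda'_j$ is the height of the $j$th column of its diagram.
We assume $\ell\le k$: zero parts can be dropped, and $s_\lambda(x_1,\dots,x_k)$
vanishes if more than $k$ parts remain.
In $O$-estimates, $\log(\lambda_1)$ is read as~$1$ when $\lambda_1=1$.

\begin{theorem}[{\cite[Theorem~1.1]{FGNS}}]
\label{th:FGNS}
Put $d=\max_j\lambda'_j(k-\lambda'_j)$. Then $s_\lambda(x_1,\dots,x_k)$ has semiring
complexity $O(\log(\lambda_1)\,k^5\,2^{k\ell}\,\ell^d)$.
\end{theorem}

We obtain Theorem~\ref{th:FGNS}, without the factor $\ell^d$, from the following
sharper estimate.

\begin{theorem}
\label{th:main}
Put $N=\binom k0+\binom k1+\cdots+\binom k\ell$. Then $s_\lambda(x_1,\dots,x_k)$ has
semiring complexity at most $4\ell N^3\log_2(2\lambda_1)$.
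\end{theorem}

The inequalities $N\le 2^k$ and $N\le(k+1)^\ell$ give:

\begin{corollary}
\label{cor:main}
The polynomial $s_\lambda(x_1,\dots,x_k)$ has semiring complexity
$O(k\,8^k\log(\lambda_1))$. For fixed~$\ell$, it has semiring complexity
$O(k^{3\ell}\log(\lambda_1))$.
\end{corollary}

For comparison, Theorem~\ref{th:FGNS} gives $k^{k^2(1/4+o(1))}\,O(\log(\lambda_1))$ in
general, and its bound is exponential in~$k$ even when $\ell$ is fixed.

\begin{remark}
The proof in \cite{FGNS}, the only earlier one known to us, first computes
complete homogeneous symmetric polynomials by a halving recurrence.
It then shells the intervals in a poset of columns, in order to express the generating
functions of their multichains through those polynomials.
Finally, it assembles $s_\lambda$ by summing over pruned tableaux.
We keep from \cite[Section~5]{FGNS} the view of a tableau as a sequence of columns,
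grouped by height. None of the three steps above is needed.
\end{remark}

The proof of Theorem~\ref{th:main} has two ingredients:
\begin{itemize}
\item
whether a filling is semistandard can be checked on adjacent columns, so $s_\lambda$
can be read off a product of $\ell$ powers of $N\times N$ matrices
(Section~\ref{sec:matrices});
\item
a power of a matrix can be computed by repeated squaring, which uses no subtraction
(Section~\ref{sec:proof}).
\end{itemize}
Both are classical. The first is an instance of the transfer-matrix method
\cite[Section~4.7]{EC1}, and the second is binary powering \cite[Section~4.6.3]{Knuth}.
Our contribution is the observation that together they prove, and improve,
Theorem~\ref{th:FGNS}.

\section{Related problems}

Nothing in this section is used in the proofs.
Our bound is still exponential in~$k$ in general, so it does not settle the following
question.

\begin{problem}[{\cite[Problem~3.2]{FGK}}]
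Does $s_\lambda(x_1,\dots,x_k)$ always admit a $\{+,\times\}$-circuit with
$(k+|\lambda|)^{O(1)}$ gates, where $|\lambda|=\lambda_1+\cdots+\lambda_\ell$?
\end{problem}

Corollary~\ref{cor:main} does supply such circuits in the range $k=O(\log|\lambda|)$.

\begin{remark}
Other bounds are better in other regimes.
The algorithm of Demmel and Koev \cite{DK} uses $O(e^{5.2\sqrt{|\lambda|}}\,\ell k)$
gates, which is linear in~$k$ for fixed~$\lambda$.
For one-row shapes, a separate theorem in \cite{FGNS} gives $O(k^2\log(\lambda_1))$,
whereas Theorem~\ref{th:main} gives $O(k^3\log(\lambda_1))$.
If division is allowed, then $O((k+\lambda_1)^3)$ operations suffice for every shape;
see \cite[Section~6]{Koev} and \cite[Theorem~3.1]{FGK}.
\end{remark}

\begin{remark}
Related ideas appear in the study of linear recurrences for Schur polynomials.
Alexandersson \cite{A1,A2} derives such recurrences by inserting and duplicating
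columns of tableaux. Galashin and Pylyavskyy \cite{GP} derive them from powers of a
transfer matrix for nonintersecting paths.
These recurrences have coefficients of both signs, so they do not directly yield
$\{+,\times\}$-circuits.
\end{remark}

\section{Schur polynomials as matrix products}
\label{sec:matrices}

\begin{definition}[\emph{Columns}]
A \emph{column} of \emph{height}~$h$ is a sequence $\ba=(a_1<\cdots<a_h)$ of elements
of $\{1,\dots,k\}$. Its \emph{weight} is $\xx^\ba=x_{a_1}\cdots x_{a_h}$.
Let $\CC$ be the set of columns of height at most~$\ell$, including the empty
column~$\varnothing$. Thus $|\CC|=N$.

We write $\ba\le\bb$ if $\bb$ is no taller than~$\ba$ and $a_i\le b_i$ for every entry
$b_i$ of~$\bb$. In particular, $\ba\le\varnothing$ for all~$\ba$.
\end{definition}

\begin{definition}[\emph{Tableaux, Schur polynomials}]
\label{def:schur}
A \emph{semistandard tableau} of shape~$\lambda$ is a filling of the diagram
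of~$\lambda$ by elements of $\{1,\dots,k\}$ that increases strictly down columns and
weakly along rows. In other words, it is a sequence of $n=\lambda_1$ columns
$\ba_1\le\cdots\le\ba_n$ of heights $\lambda'_1,\dots,\lambda'_n$.
The \emph{Schur polynomial} $s_\lambda(x_1,\dots,x_k)$ is the sum of
$\xx^{\ba_1}\cdots\xx^{\ba_n}$ over all these tableaux \cite[Section~7.10]{EC2}.
\end{definition}

\begin{definition}[\emph{Transfer matrices}]
For $1\le h\le\ell$, let $M_h$ be the $\CC\times\CC$ matrix with entries
\[
M_h(\ba,\bb)=
\begin{cases}
\xx^\ba & \text{if $\ba$ has height $h$ and $\ba\le\bb$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{lemma}
\label{lem:product}
Let $m_h=\lambda_h-\lambda_{h+1}$, where $\lambda_{\ell+1}=0$, and let
$P=M_\ell^{m_\ell}\cdots M_2^{m_2}M_1^{m_1}$. Then
\begin{equation}
\label{eq:product}
s_\lambda(x_1,\dots,x_k)=\sum_{\ba\in\CC}P(\ba,\varnothing).
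\end{equation}
\end{lemma}

\begin{proof}
The diagram of $\lambda$ has exactly $m_h$ columns of height~$h$, so
$P=M_{\lambda'_1}M_{\lambda'_2}\cdots M_{\lambda'_n}$, where $n=\lambda_1$.
The right-hand side of \eqref{eq:product} therefore equals
\[
\sum_{\ba_1,\dots,\ba_n\in\CC}
M_{\lambda'_1}(\ba_1,\ba_2)\,M_{\lambda'_2}(\ba_2,\ba_3)\cdots
M_{\lambda'_n}(\ba_n,\varnothing).
\]
A term of this sum is nonzero precisely when each $\ba_j$ has height~$\lambda'_j$ and
$\ba_1\le\cdots\le\ba_n$, that is, when these columns form a semistandard tableau of
shape~$\lambda$. In that case the term is $\xx^{\ba_1}\cdots\xx^{\ba_n}$.
\end{proof}

\begin{example}
Take $k=\ell=2$, and list the columns in the order $(1,2)$, $(1)$, $(2)$,
$\varnothing$. Then
\[
M_2=x_1x_2\begin{bmatrix}1&1&1&1\\0&0&0&0\\0&0&0&0\\0&0&0&0\end{bmatrix},
\qquad
M_1=\begin{bmatrix}0&0&0&0\\0&x_1&x_1&x_1\\0&0&x_2&x_2\\0&0&0&0\end{bmatrix}.
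\]
For $\lambda=(3,1)$ we have $P=M_2M_1^2$. The last column of~$P$ has a single nonzero
entry, namely $x_1x_2(x_1^2+x_1x_2+x_2^2)=s_{(3,1)}(x_1,x_2)$.
\end{example}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $L=\lfloor\log_2(2\lambda_1)\rfloor$, so that $m_h\le\lambda_1<2^L$ for all~$h$.
We evaluate \eqref{eq:product} in four steps.
\begin{enumerate}
\item
Compute the weights of the nonempty columns, each from that of a shorter column.
This takes fewer than $N$ multiplications and provides all the matrices~$M_h$.
\item
For each $h$, compute $M_h^2,M_h^4,\dots,M_h^{2^{L-1}}$ by successive squaring.
This takes $\ell(L-1)$ matrix multiplications in all.
\item
Writing each $m_h$ in binary expresses $P$ as a nonempty product of at most $\ell L$
of the matrices $M_h^{2^i}$ with $0\le i<L$. Compute it with at most $\ell L-1$
matrix multiplications.
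\item
Add up the entries $P(\ba,\varnothing)$, using fewer than $N$ additions.
\end{enumerate}
The row-by-column rule multiplies two $N\times N$ matrices with at most $2N^3$
additions and multiplications. Hence the total number of gates is at most
\[
(2\ell L-1)\cdot 2N^3+2N\;\le\;4\ell LN^3\;\le\;4\ell N^3\log_2(2\lambda_1).
\]
The zero entries of the matrices need not be supplied as inputs: replacing $0+f$
by~$f$ and $0\cdot f$ by~$0$ throughout only removes gates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:FGNS}]
Recall that $\ell\le k$ and $N\le 2^k$.
If $\ell\ge3$, then $\ell N^3\le k\,2^{3k}\le k\,2^{k\ell}$.
If $\ell\le2$, then $N\le 1+k+\binom k2\le 2k^2$, so
$\ell N^3\le k\,(2k^2)^2\,2^k\le 4k^5\,2^{k\ell}$.
In both cases, Theorem~\ref{th:main} bounds the semiring complexity by
$16\,k^5\,2^{k\ell}\log_2(2\lambda_1)$.
Since $\ell^d\ge1$, the theorem follows.
\end{proof}

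\end{document}
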